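\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}

\title[Rational solutions of first order equations]{On the number of rational solutions of a first order differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
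We bound the number of rational solutions of a first order algebraic differential equation over $\Cbb(t)$ independently of its coefficients. The equation $y'=a_0+a_1y+\cdots+a_ny^n$ of degree $n\geq 3$ has fewer than $10(n-1)$ meromorphic solutions, and an equation of degree $d$ in $(y,y')$ has either infinitely many rational solutions or at most $24d^2$. Both bounds are optimal up to the constant factor, and no bound of this kind exists in order two. The proof compares Chern class inequalities for a foliation on a fibred surface with the number of its singular points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

The subject of this paper is a counting problem arising from the work of Gundersen and Laine \cite{GL} on the equation
\begin{equation}\label{eq-abel}
y'=a_0(t)+a_1(t)y+\cdots+a_n(t)y^n,\qquad a_i\in\Cbb(t),\quad a_n\neq 0,\quad n\geq 3.
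\end{equation}
Here a solution is called meromorphic if it is meromorphic in the whole plane. By Malmquist's theorem such a solution is a rational function. In contrast with the Riccati case $n=2$ there are only finitely many of them, and one asks how many there can be, in particular whether their number is bounded in terms of $n$ alone, cf.\ \cite{Gu08,Gu17}.

For polynomial coefficients, Gundersen \cite{Gu08} gave a bound in terms of $n$ and the number of distinct zeros of $a_n$. For $y'=a_3y^3+a_2y^2$, Bravo, Calder\'on, Fern\'andez and Ojeda \cite{BCFO} obtained bounds which in general grow with $\deg a_3$. A uniform bound is available for the narrower problem of polynomial solutions of equations with polynomial coefficients, cf.\ \cite{GGL}. For an arbitrary equation of first order, Eremenko \cite{Er} showed that the degrees of the rational solutions are bounded, and the theorem of Darboux and Jouanolou \cite{Jo} bounds their number when there is no rational first integral. These last two bounds depend on the coefficients. To our knowledge, no bound for the number of rational solutions of \eqref{eq-abel} that is independent of the $a_i$ was known, even for $n=3$.

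The problem has a geometric form. An equation of first order defines a foliation on a surface fibred over the $t$-line, and its rational solutions give invariant sections. Fixing the degree in $(y,y')$ bounds the genus of a general fibre and the number of its tangencies with the foliation. It says nothing about the singular points of the foliation, which can be arbitrarily many and arbitrarily degenerate. The task is to show that their contributions cancel. We proceed as follows.

Section \ref{sec-questions} states the problem for differential curves, that is, curves over a function field equipped with a derivation. It also contains the examples which show what kind of bound can be expected.

Section \ref{sec-inequalities} proves an inequality for a configuration of invariant sections. The tools are the Bogomolov--Sommese theorem, the Hodge index theorem and, for fibres of genus at least two, the slope inequality of Xiao.

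Section \ref{sec-bounds} deduces the uniform bounds. We first state the result for equations solved for the derivative, which answers the question above.

\begin{theorem}\label{thm-explicit}
Let $P,Q\in\Cbb(t)[y]$ be coprime, and assume that
$$m=\max\{\deg_yP-2,\ \deg_yQ\}\geq 1,$$
i.e.\ that $y'=P/Q$ is not a Riccati or linear equation. Then $y'=P/Q$ has fewer than $10(m+1)$ meromorphic solutions. In particular \eqref{eq-abel} has fewer than $10(n-1)$ meromorphic solutions.
\end{theorem}

Implicit equations may have infinitely many rational solutions, as Clairaut equations do. Apart from this possibility they behave in the same way.

\begin{theorem}\label{thm-implicit}
Let $H\in\Cbb(t)[y,p]$ be a nonzero polynomial of total degree $d$ in $(y,p)$. Then $H(t,y,y')=0$ has either infinitely many solutions in $\Cbb(t)$, or at most $24d^2$.
\end{theorem}

Both statements come from the following one, whose terms are explained in Definition \ref{def-curve}.

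\begin{theorem}\label{thm-general}
Let $B$ be a smooth projective complex curve of genus $q$, and let $(C,\partial)$ be a non-trivial differential curve over $\Cbb(B)$ of genus $g$ and polar degree $m$. Then the number $N$ of its solutions is finite, and
$$N<\begin{cases}10(m+1)+25g,&\text{if }q\leq 1,\\ 20(m+1)+25g+96m(q-1),&\text{if }q\geq 2.\end{cases}$$
\end{theorem}

The use of Chern class inequalities to constrain an arrangement of curves goes back to Hirzebruch \cite{Hi}, and it was developed for arrangements of sections by Urz\'ua \cite{Ur}. That the conormal bundle of a foliation cannot be big is an observation of Bogomolov \cite{Bo}.

\begin{remark}
The orders of growth in Theorems \ref{thm-explicit} and \ref{thm-implicit} are the right ones, but we do not determine the best constants. For the Abel equation, i.e.\ \eqref{eq-abel} with $n=3$, our results place the maximal number of solutions between $5$ and $19$.
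\end{remark}

\section{Questions of uniformity for differential curves}\label{sec-questions}

Throughout, $B$ is a smooth projective connected complex curve of genus $q$, its function field is $K$, and $t\in K$ is a fixed non-constant element.

\begin{definition}[differential curve]\label{def-curve}
A \emph{differential curve} over $K$ is a pair $(C,\partial)$, where $C$ is a smooth projective geometrically connected curve over $K$ and $\partial$ is a derivation of $K(C)$ extending $d/dt$.
\begin{itemize}
\item The pole order of $\partial$ at a closed point $x\in C$ is the least integer $e\geq 0$ with $\mfrak_x^e\,\partial(\Ocal_x)\subset\Ocal_x$. The \emph{polar degree} $m$ is the degree of the resulting divisor on $C$.
\item A \emph{solution} is a point $x\in C(K)$ with $\partial(\mfrak_x)\subset\mfrak_x$.
\item $(C,\partial)$ is \emph{trivial} if $C\simeq C_0\times_\Cbb K$ for a complex curve $C_0$, in such a way that $\partial$ vanishes on $\Cbb(C_0)$.
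\end{itemize}
\end{definition}

If $u$ is a local parameter at $x$, then $dt,du$ form a basis of $\Omega_{\Ocal_x/\Cbb}$. Hence the pole order of $\partial$ at $x$ is that of the function $\partial u$, and $m$ is unchanged by finite extensions of $K$. Likewise, a point $x\in C(K)$ is a solution exactly when $\partial u$ vanishes at $x$. A trivial differential curve has $m=0$ and infinitely many solutions.

The equation $y'=P/Q$ of Theorem \ref{thm-explicit} corresponds to $C=\Pbb^1$ with $\partial y=P/Q$. The finite poles of $\partial$ have total degree $\deg_yQ$. Since $\partial(1/y)=-P/(y^2Q)$, the pole order at infinity is $\max\{0,\deg_yP-2-\deg_yQ\}$. So the polar degree is the number $m$ in that theorem.

\begin{question}\label{question}
\begin{itemize}
\item[(E)] Is the number of meromorphic solutions of \eqref{eq-abel} bounded in terms of $n$?
\item[(D)] Is the number of solutions of a non-trivial differential curve over $K$ bounded in terms of $g$, $m$ and $q$?
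\end{itemize}
\end{question}

The first two examples below give lower bounds for the possible answers. The third shows that the restriction to first order is essential.

\begin{example}
The equation $y'=(y^n-y)/(t^n-t)$ has the $2n-1$ rational solutions $0$, $\zeta$ and $\zeta t$, where $\zeta^{n-1}=1$.
\end{example}

\begin{example}
Let $d\geq 3$, and take $d(d+3)/2$ general points $(\alpha_i,\beta_i)$ in the $(y,p)$-plane. They lie on a unique curve $H_0=0$ of degree $d$. This curve is smooth, and $\partial H_0/\partial p$ is nonzero at the chosen points. Put $\varphi_i=\alpha_i+\beta_it+\gamma_it^2$. The points $(\varphi_i,\varphi_i')$ lie on a unique curve of degree $d$ over $\Cbb(t)$, with an equation $H=H_0+tH_1+\cdots$ such that
$$H_1=-\beta_i\frac{\partial H_0}{\partial y}-2\gamma_i\frac{\partial H_0}{\partial p}\qquad\text{at }(\alpha_i,\beta_i).$$
As the $\gamma_i$ vary, every $H_1$ modulo $H_0$ occurs, so we can make the curve $H=0$ non-isotrivial. By Theorem \ref{thm-general} and the proof of Proposition \ref{prop-reduction}, the equation $H(t,y,y')=0$ then has finitely many rational solutions. There are at least $d(d+3)/2$ of them.
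\end{example}

\begin{example}
Let $R=4t^3-4t$ and let $\ell$ be a positive integer. The equation
$$\Big(R\,(y'+y^2)+\tfrac12R'y\Big)'=\ell(\ell+1)$$
has order two and degree two. With $y=w'/w$, it says that $w$ satisfies the Lam\'e equation $Rw''+\frac12R'w'=(\ell(\ell+1)t+c)w$ for some constant $c$. The function $y$ is rational exactly when $w$ is a polynomial times the square root of a divisor of $R$, i.e.\ a Lam\'e function of the first kind. Up to scalars there are $2\ell+1$ such functions, cf.\ \cite[Chapter XXIII]{WW}. Thus the number of rational solutions is finite, but unbounded as $\ell$ grows.
\end{example}

\section{Inequalities for invariant sections}\label{sec-inequalities}

We follow \cite[Chapters 1 and 2]{Br} for foliations. A foliation $\Fcal$ on a smooth projective surface $X$ is given by a line bundle $K_\Fcal$ and a section of $T_X\otimes K_\Fcal$ with finitely many zeros, the singular points. Locally it is a vector field $v$. The Milnor number $\mu_x$ is the colength at $x$ of the ideal generated by the two components of $v$. We need three standard facts.
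\begin{itemize}
\item[(F1)] $\sum_x\mu_x=c_2(T_X\otimes K_\Fcal)=c_2(X)-K_X\cdot K_\Fcal+K_\Fcal^2$.
\item[(F2)] Two distinct irreducible invariant curves meet only at singular points.
\item[(F3)] Blow up a singular point at which $v$ vanishes to order $\nu\geq 1$, and let $E$ be the exceptional curve. The canonical class of the new foliation is the pull-back of $K_\Fcal$ minus $nE$, where $n=\nu-1$ if $E$ is invariant and $n=\nu$ otherwise. If $E$ is not invariant and $n=1$, then the linear part of $v$ is radial and the new foliation has no singular point on $E$.
\end{itemize}

The two global inputs are the following.

\begin{theorem}[{Bogomolov--Sommese, cf.\ \cite[Corollary 6.9]{EV}}]\label{thm-BS}
Let $D$ be a simple normal crossing divisor on a smooth complex projective surface $X$. Then no invertible subsheaf of $\Omega^1_X(\log D)$ is big.
\end{theorem}

\begin{theorem}[{Kodaira, Arakelov, Xiao, cf.\ \cite{BHPV,Xi}}]\label{thm-slope}
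Let $f:Y\to B$ be a relatively minimal fibration of genus $g\geq 1$ with a section. Write $\omega_Y=K_Y-f^*K_B$ and $e_f=c_2(Y)-(2g-2)(2q-2)$. Then $\omega_Y$ is nef. If $g=1$, it is numerically equivalent to $e_f/12$ times a fibre. If $g\geq 2$, then
$$e_f\leq\frac{2g+1}{g-1}\,\omega_Y^2.$$
\end{theorem}

The last assertion is the slope inequality $\omega_Y^2\geq(4-4/g)\deg f_*\omega_Y$ combined with Noether's formula $12\deg f_*\omega_Y=\omega_Y^2+e_f$.

\medskip

For the rest of this section we fix a differential curve $(C,\partial)$ of genus $g$ and polar degree $m$, together with $N\geq m+3$ distinct solutions. We put $\lambda=m/N$.

On any smooth projective model $f:X\to B$ of $C$, the rational vector field $\partial$ defines a foliation $\Fcal$, and the solutions give invariant sections $\Gamma_1,\dots,\Gamma_N$. We keep these names on all models, and write $F$ for a general fibre. The zero divisor $A_X$ of the composite $K_\Fcal^{-1}\to T_X\to f^*T_B$ is effective, and it restricts to the polar divisor of $\partial$ on the generic fibre. Thus
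$$K_\Fcal\sim A_X+f^*K_B,\qquad A_X\cdot F=m.$$
We also set $\omega_X=K_X-f^*K_B$ and $G_X=\Gamma_1+\cdots+\Gamma_N$. By adjunction, $\Gamma_i^2=-\omega_X\cdot\Gamma_i$.

Three models $\wt X\to X\to Y$ are used.
\begin{itemize}
\item If $g\geq 1$, then $Y$ is the relatively minimal model. If $g=0$, then $Y$ is a $\Pbb^1$-bundle for which $\sum_{i\neq l}\Gamma_i\cdot\Gamma_l$ is as small as possible. In this case $\omega_Y^2=0$ and $e_f=0$, with $e_f$ defined as above. An elementary transformation at a point lying on $k$ of the sections changes the sum by $(N-k)(N-k-1)-k(k-1)$. So for $g=0$, at most $N/2$ of the sections pass through any point of $Y$.
\item $X$ is obtained from $Y$ by repeatedly blowing up a point at which at least three of the sections meet, or at which two of them are tangent. Each step decreases $\sum_{i\neq l}\Gamma_i\cdot\Gamma_l$. After $r$ steps, say, the only singularities of $G_X$ are ordinary nodes. Let $\delta$ be their number.
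\item $\wt X$ is the blow-up of $X$ at these $\delta$ nodes. On $\wt X$ the sections are disjoint.
\end{itemize}
By (F2), all the centres are singular points of the foliation. To the $j$-th blow-up of $X\to Y$ we attach three non-negative integers:
\begin{itemize}
\item $k_j\geq 2$ is the number of sections through the centre;
\item $n_j$ is the integer $n$ of (F3);
\item $h_j$ is minus the self-intersection of the strict transform of the exceptional curve on $\wt X$ if this curve is invariant, and $h_j=0$ otherwise.
\end{itemize}

\begin{lemma}\label{lem-local}
For every $j$ we have $h_j\geq 1$ or $n_j\geq 1$. If $k_j=2$, then $h_j\geq 2$ or $n_j\geq 2$.
\end{lemma}

\begin{proof}
The first assertion follows from (F3). If $k_j=2$, the two sections are tangent, so their strict transforms meet at a point of the exceptional curve. This point is singular for the foliation, and it is blown up on the way to $\wt X$. If the exceptional curve is invariant, this gives $h_j\geq 2$. If it is not, the last statement of (F3) gives $n_j\geq 2$.
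\end{proof}

From now on $A$, $G$ and $\omega$ without subscript refer to $X$. Let $E_j$ be the total transform on $X$ of the $j$-th exceptional curve. Omitting pull-backs, we have
\begin{equation}\label{eq-classes}
A\sim A_Y-\sum n_jE_j,\qquad G=G_Y-\sum k_jE_j,\qquad \omega\sim\omega_Y+\sum E_j.
\end{equation}
Put
$$\mu=\sum_{x\in X}\mu_x,\qquad z=A\cdot G,\qquad \psi_0=\omega_Y\cdot G_Y,\qquad \psi=\omega\cdot G=\psi_0+\sum k_j.$$

When $g=0$, the class $\sigma=-\omega_Y/2$ satisfies $\sigma^2=0$ and $\sigma\cdot F=1$. On $Y$ we can then write $A_Y\equiv m\sigma+aF$ and $\Gamma_i\equiv\sigma+b_iF$ with $a,b_i\in\Qbb$. Summing $\Gamma_i\cdot\Gamma_l=b_i+b_l$ over $i\neq l$ gives
\begin{equation}\label{eq-psi0}
-\psi_0=2\sum_i b_i=\frac{\sum k_j(k_j-1)+2\delta}{N-1}\geq 0\qquad(g=0).
\end{equation}

\begin{proposition}\label{prop-ineq}
The following inequalities hold:
\begin{itemize}
\item[(1)] $0\leq z\leq 2\mu$ and $\delta\leq\mu$;
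\item[(2)] $A^2\leq 2\lambda z+\lambda^2\psi-\sum(n_j-\lambda k_j)^2$;
\item[(3)] $\mu\leq e_f+r+A^2+2z/N+m(2q-2)$;
\item[(4)] $\omega_Y^2-2e_f+\psi-3r+\sum h_j\leq A^2+2m(2q-2)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) At a point $x\in\Gamma_i$ choose local coordinates $(s,y)$, with $s$ a coordinate on $B$ and $\Gamma_i=\{y=0\}$. By invariance the foliation is generated by $v=\alpha\,\partial_s+y\beta\,\partial_y$, and $A$ is the divisor of $\alpha$. Since $v$ has isolated zeros, $y$ does not divide $\alpha$, and
$$(A\cdot\Gamma_i)_x=\dim\Ocal_x/(\alpha,y)\leq\dim\Ocal_x/(\alpha,y\beta)=\mu_x.$$
Each point of $X$ lies on at most two of the sections, so $0\leq z\leq 2\mu$. The inequality $\delta\leq\mu$ follows from (F2).

(2) The class $A_Y-\lambda G_Y$ is orthogonal to $F$, so its square is non-positive by the Hodge index theorem. By \eqref{eq-classes},
$$(A-\lambda G)^2\leq-\sum(n_j-\lambda k_j)^2.$$
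Now expand the left side and use $G^2=2\delta-\psi\geq-\psi$.

(3) We have $c_2(X)=e_f+r+(2g-2)(2q-2)$ and $K_\Fcal-K_X\sim A-\omega$. Hence (F1) reads
$$\mu=e_f+r+A^2-\omega\cdot A+m(2q-2).$$
It remains to show that $\omega\cdot A=\omega_Y\cdot A_Y+\sum n_j$ is at least $-2z/N$. For $g\geq 1$ it is non-negative, because $\omega_Y$ is nef and $A_Y$ is effective. For $g=0$ we use $\sum b_i\geq 0$ and $k_j\leq N/2$ to get
$$Na\leq Na+m\sum b_i=A_Y\cdot G_Y=z+\sum n_jk_j\leq z+\frac N2\sum n_j.$$
As $\omega_Y\cdot A_Y=-2a$, the claim follows.

(4) On $\wt X$, let $D$ be the sum of the $N$ sections and of all the invariant irreducible exceptional curves of $\wt X\to Y$. The sections are disjoint, and each of them meets every fibre transversally at a smooth point of that fibre. So $D$ has simple normal crossings. Since $D$ is invariant, the local generators of the foliation $\wt\Fcal$ on $\wt X$ are logarithmic vector fields along $D$, and as such they still have isolated zeros. Contraction with them gives an exact sequence
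$$0\to M\to\Omega^1_{\wt X}(\log D)\to\mathcal I\otimes K_{\wt\Fcal}\to 0,$$
where $\mathcal I$ is an ideal sheaf of finite colength and $M$ is the line bundle of class $K_{\wt X}+D-K_{\wt\Fcal}$.

We have $M\cdot F=2g-2+N-m>0$. If $M^2$ were positive, $M$ would be big by Riemann--Roch, contrary to Theorem \ref{thm-BS}. Thus $M^2\leq 0$. We compute $2\,\mathrm{ch}_2$ of $\Omega^1_{\wt X}(\log D)$ in two ways, from the residue sequence and from the sequence above. With $D'$ running through the components of $D$, this gives
\begin{equation}\label{eq-ch2}
K_{\wt X}^2-2c_2(\wt X)-\sum_{D'}D'^2=M^2+K_{\wt\Fcal}^2-2\,\mathrm{colength}(\mathcal I)\leq K_{\wt\Fcal}^2.
\end{equation}
Let $\delta'$ be the number of invariant exceptional curves of $\wt X\to X$. Then
\begin{align*}
K_{\wt X}^2-2c_2(\wt X)&=\omega_Y^2-2e_f-3(r+\delta),\\
-\sum_{D'}D'^2&=\psi+2\delta+\sum h_j+\delta',\\
K_{\wt\Fcal}^2&\leq A^2+2m(2q-2)-(\delta-\delta').
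\end{align*}
The last line holds because $n\geq 1$ in (F3) for each of the $\delta-\delta'$ non-invariant curves. When we substitute into \eqref{eq-ch2}, the terms in $\delta$ and $\delta'$ cancel, and (4) follows.
\end{proof}

We now eliminate $A^2$ and $z$. Put $\psi_+=\psi_0$ if $g\geq 1$ and $\psi_+=0$ if $g=0$, so that $\psi_+\geq 0$ in both cases. Define
\begin{align*}
\tau(k)&=\min\Big\{\frac{3k(k-1)}{N-1},\ \frac{3k}{2}\Big\},\\
w_0&=2-20\lambda-\frac 8N-\frac 6{N-1},\\
w_j&=(3-5\lambda^2)k_j-11+3h_j+5(n_j-\lambda k_j)^2-\tau(k_j)\qquad(1\leq j\leq r).
\end{align*}

\begin{theorem}\label{thm-inequality}
If $N\geq 10(m+1)+25g$, then
$$\frac{\psi_+}{5}+w_0\,\mu+\sum_{j=1}^r w_j\leq 16m(q-1).$$
\end{theorem}

\begin{proof}
In Proposition \ref{prop-ineq}, add three times (4) to twice (3). This yields
$$3\omega_Y^2-8e_f+3\psi-11r+3\sum h_j+2\mu-\frac{4z}{N}\leq 5A^2+16m(q-1).$$
Next bound $A^2$ by (2), bound $z$ by (1), and write $\psi=\psi_0+\sum k_j$. With
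$$T=3\omega_Y^2-8e_f+(3-5\lambda^2)\psi_0$$
the result is
$$T+\Big(w_0+\frac 6{N-1}\Big)\mu+\sum_{j=1}^r\big(w_j+\tau(k_j)\big)\leq 16m(q-1).$$
It therefore suffices to prove
\begin{equation}\label{eq-T}
T\geq\frac{\psi_+}{5}-\frac{6\mu}{N-1}-\sum\tau(k_j).
\end{equation}

If $g=0$, then $\psi_0\leq 0$, so $T\geq 3\psi_0$. Also $\tau(k_j)=3k_j(k_j-1)/(N-1)$, because $k_j\leq N/2$. Hence \eqref{eq-T} follows from \eqref{eq-psi0} and $\delta\leq\mu$.

If $g\geq 2$, apply the Hodge index theorem to $\omega_Y-\frac{2g-2}{N}G_Y$, which is orthogonal to $F$. Since $G_Y^2\geq-\psi_0$, we get
$$\omega_Y^2\leq\frac{4(g-1)(N+g-1)}{N^2}\,\psi_0.$$
Theorem \ref{thm-slope} gives $8e_f-3\omega_Y^2\leq\frac{13g+11}{g-1}\omega_Y^2$, and so
\begin{equation}\label{eq-genus}
8e_f-3\omega_Y^2\leq\frac{4(13g+11)(N+g-1)}{N^2}\,\psi_0.
\end{equation}
For $g=1$ we have $\omega_Y^2=0$ and $\psi_0=Ne_f/12$, so \eqref{eq-genus} holds with equality. The coefficient in \eqref{eq-genus} decreases with $N$. At $N=25g+10$ it equals
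$$\frac{1352g^2+1612g+396}{625g^2+500g+100},$$
which is at most $11/4$ for every $g\geq 1$. As $\lambda<1/10$, we obtain
$$T\geq\Big(3-\frac1{20}-\frac{11}4\Big)\psi_0=\frac{\psi_0}{5},$$
which implies \eqref{eq-T}.
\end{proof}

\section{Bounds for the number of solutions}\label{sec-bounds}

In this section we answer Question \ref{question}. Theorems \ref{thm-explicit} and \ref{thm-implicit}, together with the case $q\leq 1$ of Theorem \ref{thm-general}, are proved in \S\ref{subsec-low}. The case $q\geq 2$ is treated in \S\ref{subsec-high}.

\subsection{The case of a rational or elliptic base}\label{subsec-low}

We begin with the statement for differential curves, and derive the two theorems on equations from it before giving its proof.

\begin{theorem}\label{thm-low}
Assume $q\leq 1$. A differential curve over $K$ of genus $g$ and polar degree $m$ with at least $10(m+1)+25g$ solutions is trivial.
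\end{theorem}

\begin{proposition}\label{prop-reduction}
Theorem \ref{thm-low} implies Theorems \ref{thm-explicit} and \ref{thm-implicit}.
\end{proposition}

\begin{proof}
Let $K=\Cbb(t)$. Malmquist's theorem states that if $y'=P/Q$ has a transcendental meromorphic solution, then $P/Q$ is a polynomial in $y$ of degree at most two, cf.\ \cite[Chapter 10]{La}. So for $m\geq 1$ all meromorphic solutions are rational. They give distinct solutions of the associated differential curve, which has genus $0$ and is non-trivial because $m\neq 0$. This proves Theorem \ref{thm-explicit}.

For Theorem \ref{thm-implicit} we may assume that $H$ is irreducible over $K$, since the function $24d^2$ is superadditive. We may also assume that $H$ involves $p$, as otherwise there are at most $d$ solutions. By B\'ezout's theorem, at most $d(d-1)$ solutions $\varphi$ satisfy $\frac{\partial H}{\partial p}(t,\varphi,\varphi')=0$. Call the others regular, and assume that there is at least one. Then the plane curve $H=0$ has a smooth $K$-point, so it is geometrically irreducible.

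Let $C$ be its smooth projective model, of genus $g\leq(d-1)(d-2)/2$, and let $\partial$ be the derivation of $K(C)$ with $\partial t=1$ and $\partial y=p$. For a regular solution $\varphi$, the function $y-\varphi$ is a local parameter at the point $(\varphi,\varphi')$, and $\partial(y-\varphi)=p-\varphi'$ vanishes there. So regular solutions give distinct solutions of $(C,\partial)$. Conversely, a solution of $(C,\partial)$ which is not a pole of $y$ or $p$ gives a rational solution of the equation, and at most $d$ points of $C$ give the same one. Thus the equation has infinitely many rational solutions if $(C,\partial)$ is trivial.

It remains to bound $m$, which can be done over an algebraic closure of $K$. Let $u$ be a local parameter at a point of $C$, and let $\partial_0$ be the extension of $d/dt$ with $\partial_0u=0$. It preserves the local ring, and
$$p=\partial_0y+\frac{dy}{du}\,\partial u.$$
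If $y$ is finite at the point, with ramification index $e$, then the pole order of $\partial u$ exceeds that of $p$ by at most $e-1$. If $y$ has a pole of order $e$, then $dy/du$ has a pole of order $e+1$ and $\partial_0y$ one of order at most $e$. In that case the pole order of $\partial u$ is at most that of $p$. Both $y$ and $p$ have degree at most $d$ on $C$, so the Hurwitz formula gives
$$m\leq d+(2g-2+2d)\leq d^2.$$
If $(C,\partial)$ is non-trivial, the number of rational solutions is therefore less than
\[10(d^2+1)+\tfrac{25}{2}(d-1)(d-2)+d(d-1)\leq 24d^2.\qedhere\]
\end{proof}

The proof of Theorem \ref{thm-low} has two parts:
\begin{itemize}
\item the weights in Theorem \ref{thm-inequality} are positive, which forces the sections to be disjoint on $Y$;
\item many disjoint sections of self-intersection zero make the surface a product and the foliation horizontal.
\end{itemize}
The second part rests on the following result.

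\begin{theorem}[{Totaro, cf.\ \cite[Theorem 2.1]{To}}]\label{thm-totaro}
On a smooth complex projective variety, consider three or more nonzero connected effective divisors which are pairwise disjoint and whose rational cohomology classes are proportional. Then there is a morphism with connected fibres onto a smooth curve such that each of these divisors is a rational multiple of a fibre.
\end{theorem}

In the notation of Section \ref{sec-inequalities}, put
$$W=\psi_++\sum k_j+2\delta.$$

\begin{lemma}\label{lem-trivial}
If $N\geq m+2g+3$ and $W\leq N-2$, then $(C,\partial)$ is trivial. If $g=m=0$ and $N\geq 3$, it is trivial without any condition on $W$.
\end{lemma}

\begin{proof}
We work on $Y$. A section which meets another one contributes at least $1$ to $\sum k_j+2\delta$. For $g\geq 1$, a section with $\omega_Y\cdot\Gamma_i\neq 0$ contributes at least $1$ to $\psi_+$. Since $W\leq N-2$, there are two sections, say $\Gamma_1$ and $\Gamma_2$, each of which meets no other section and, if $g\geq 1$, is orthogonal to $\omega_Y$.

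If $g=0$, then $b_1+b_2=b_1+b_i=b_2+b_i=0$ for $i\geq 3$, so all the $b_i$ vanish. If $g\geq 1$, then $\Gamma_1^2=\omega_Y\cdot\Gamma_1=0$ and $\omega_Y^2\geq 0$. By the Hodge index theorem $\omega_Y$ is numerically a multiple of $\Gamma_1$. Hence $\Gamma_i^2=-\omega_Y\cdot\Gamma_i=0$ for all $i$, and the same theorem gives $\Gamma_i\equiv\Gamma_1$. In both cases the sections are numerically equivalent and pairwise disjoint.

Theorem \ref{thm-totaro} gives a fibration $\phi:Y\to C_0$ such that each $\Gamma_i$ is the support of a fibre. Let $e$ be the degree of $\phi|_F$. The fibre supported on $\Gamma_i$ is $e\Gamma_i$, so $\phi|_F$ is totally ramified at $N$ points. The Hurwitz formula gives $2g\geq(N-2)(e-1)$, and hence $e=1$. Thus $(f,\phi):Y\to B\times C_0$ is birational. It identifies $C$ with $C_0\times_\Cbb K$ and the $N$ solutions with points of $C_0(\Cbb)$.

Let $\partial_0$ be the extension of $d/dt$ which vanishes on $\Cbb(C_0)$. Then $\partial-\partial_0$ is a rational vector field on the $K$-curve $C$. Its polar divisor has degree $m$, and it vanishes at the $N$ solutions. A nonzero such field has only $m+2-2g<N$ zeros, so $\partial=\partial_0$.

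If $g=m=0$, choose an isomorphism $C\simeq\Pbb^1_K$ sending three solutions to $0,1,\infty$. The preceding paragraph then applies to these three points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-low}]
Choose $N=10(m+1)+25g$ solutions. By Lemma \ref{lem-trivial} we may assume $(g,m)\neq(0,0)$, so that $N\geq 20$. By Lemma \ref{lem-weights} below, $w_0$ and all the $w_j$ are positive. The right side of the inequality in Theorem \ref{thm-inequality} is non-positive, because $q\leq 1$. Therefore $\psi_+=0$, $\mu=0$ and $r=0$. Since $\delta\leq\mu$, we get $W=0$, and Lemma \ref{lem-trivial} shows that $(C,\partial)$ is trivial.
\end{proof}

It remains to verify the elementary estimates for the weights.

\begin{lemma}\label{lem-weights}
(1) If $N\geq\max\{20,\,10(m+1)\}$, then $w_0>0$, and $w_j>0$ for $1\leq j\leq r$.

(2) If $N\geq\max\{40,\,20(m+1)\}$, then $w_0>1$, and $w_j\geq k_j/6$ for $1\leq j\leq r$.
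\end{lemma}

\begin{proof}
Put $\theta=10(m+1)/N$, so that $10\lambda=\theta-10/N$ and $\lambda<1/10$. We have $\theta\leq 1$ in (1) and $\theta\leq 1/2$ in (2). Both assertions on $w_0$ follow from
$$w_0=2(1-\theta)+\frac{12}N-\frac 6{N-1}>2(1-\theta).$$
For $j\geq 1$ we drop the index and use Lemma \ref{lem-local}.

\emph{Case $k=2$.} Either $h\geq 2$ or $n\geq 2$, so $3h+5(n-2\lambda)^2\geq 6$. Hence
$$w\geq 1-10\lambda^2-\frac 6{19}>\frac12.$$

\emph{Case $k=3$.} Since $n$ is an integer and $3\lambda<1/2$, we have $|n-3\lambda|\geq 3\lambda$. If $h\geq 1$, then
$$w\geq 1+30\lambda^2-\frac{18}{N-1},$$
which is positive for $N\geq 20$ and exceeds $1/2$ for $N\geq 40$. If $n\geq 1$, then
$$w\geq 3-30\lambda+30\lambda^2-\frac{18}{N-1}\geq 3(1-\theta)+\frac{30}N-\frac{18}{N-1}>3(1-\theta).$$

\emph{Case $k\geq 4$.} We claim that
$$3h+5(n-\lambda k)^2\geq 5-k\Big(1-\frac{10}N\Big).$$
If $h\geq 1$, this holds because the right side is at most $3$. If $n\geq 1$, it follows from $(n-x)^2\geq 1-2x$ for $x\geq 0$, together with $10\lambda\leq 1-10/N$. Using also $(k-1)/(N-1)\leq k/N$, we find
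$$\frac wk\geq\frac{39}{20}+\frac{10}N-\frac 6k-\min\Big\{\frac{3k}N,\ \frac32\Big\}.$$
As a function of $k$, the right side is concave on $[4,N/2]$ and increasing beyond $N/2$. At both $k=4$ and $k=N/2$ it equals $\frac9{20}-\frac2N$, which is at least $\frac7{20}$. So $w\geq 7k/20$.
\end{proof}

\subsection{Variant for base curves of higher genus}\label{subsec-high}

For $q\geq 2$ and $m\geq 1$, the right side in Theorem \ref{thm-inequality} is positive, so the inequality no longer forces $W$ to vanish. It still bounds $W$ independently of $N$, and this is all that Lemma \ref{lem-trivial} requires.

\begin{proof}[Proof of Theorem \ref{thm-general}]
The case $q\leq 1$ is Theorem \ref{thm-low}. Let $q\geq 2$, and suppose that we can choose
$$N=20(m+1)+25g+96m(q-1)$$
distinct solutions. We must show that $(C,\partial)$ is trivial.

If $m=0$, the right side in Theorem \ref{thm-inequality} vanishes, and the proof of Theorem \ref{thm-low} applies unchanged. If $m\geq 1$, then $N\geq 40$. By Lemma \ref{lem-weights}(2), the inequality $\delta\leq\mu$ and Theorem \ref{thm-inequality},
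$$\frac W6\leq\frac{\psi_+}5+w_0\,\mu+\sum_{j=1}^r w_j\leq 16m(q-1).$$
Hence $W\leq 96m(q-1)\leq N-2$, and $(C,\partial)$ is trivial by Lemma \ref{lem-trivial}.
\end{proof}

\begin{thebibliography}{BCFO}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[Bo]{Bo} F. A. Bogomolov, \emph{Families of curves on a surface of general type}, Dokl. Akad. Nauk SSSR \textbf{236} (1977), 1041--1044.

\bibitem[BCFO]{BCFO} J. L. Bravo, L. A. Calder\'on, M. Fern\'andez and I. Ojeda, \emph{Rational solutions of Abel differential equations}, J. Math. Anal. Appl. \textbf{515} (2022).

\bibitem[Br]{Br} M. Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem[Er]{Er} A. Eremenko, \emph{Rational solutions of first-order differential equations}, Ann. Acad. Sci. Fenn. Math. \textbf{23} (1998), 181--190.

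\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[GGL]{GGL} J. Gin\'e, M. Grau and J. Llibre, \emph{On the polynomial limit cycles of polynomial differential equations}, Israel J. Math. \textbf{181} (2011), 461--475.

\bibitem[Gu08]{Gu08} G. G. Gundersen, \emph{Meromorphic solutions of a differential equation with polynomial coefficients}, Comput. Methods Funct. Theory \textbf{8} (2008), 1--14.

\bibitem[Gu17]{Gu17} G. G. Gundersen, \emph{Research questions on meromorphic functions and complex differential equations}, Comput. Methods Funct. Theory \textbf{17} (2017), 195--209.

\bibitem[GL]{GL} G. G. Gundersen and I. Laine, \emph{On the meromorphic solutions of some algebraic differential equations}, J. Math. Anal. Appl. \textbf{111} (1985), 281--300.

\bibitem[Hi]{Hi} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in: Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

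\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{Hypersurfaces solutions d'une \'equation de Pfaff analytique}, Math. Ann. \textbf{232} (1978), 239--245.

\bibitem[La]{La} I. Laine, \emph{Nevanlinna theory and complex differential equations}, de Gruyter, 1993.

\bibitem[To]{To} B. Totaro, \emph{The topology of smooth divisors and the arithmetic of abelian varieties}, Michigan Math. J. \textbf{48} (2000), 611--624.

\bibitem[Ur]{Ur} G. Urz\'ua, \emph{Arrangements of rational sections over curves and the varieties they define}, Rend. Lincei Mat. Appl. \textbf{22} (2011), 453--486.

\bibitem[WW]{WW} E. T. Whittaker and G. N. Watson, \emph{A course of modern analysis}, fourth edition, Cambridge University Press, 1927.

\bibitem[Xi]{Xi} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

\end{thebibliography}

\end{document}
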